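\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\lad}{{\lambda^\bullet}}
\newcommand{\Td}{T^\bullet}
\newcommand{\hmu}{{\hat{\mu}}}
\newcommand{\heta}{{\hat{\eta}}}
\newcommand{\hA}{\hat{A}}
\newcommand{\hC}{\hat{C}}
\newcommand{\hchi}{\hat{\chi}}
\newcommand{\qH}{\mathcal{H}}
\newcommand{\qK}{\mathcal{K}}
\newcommand{\qKred}{\overline{\mathcal{K}}}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\charge}{\mathrm{charge}}
\newcommand{\shape}{\mathrm{shape}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\vn}{\varnothing}
\newcommand{\ol}[1]{\overline{#1}}

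\title[The tableau formula for Kostka-Shoji polynomials]{A short proof of the tableau formula for cyclic quiver parabolic Kostka-Shoji polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the multitableau formula of Orr and Shimozono for parabolic Kostka-Shoji polynomials of the cyclic quiver from one identity for the Cauchy kernel of the plactic algebra. The argument also proves the one-node formulas of Lascoux and Sch\"utzenberger and of Shimozono.
\end{abstract}

\maketitle

\section*{Introduction}
In \cite[Theorem 6]{OS:cyclic} Orr and Shimozono found the Schur expansion of the quiver Hall-Littlewood (HL) functions \cite{OS:quiver} that arise from a dominant sequence of rectangles placed at one node of the cyclic quiver. The coefficients, called parabolic Kostka-Shoji polynomials, count Littlewood-Richardson (LR) multitableaux by charge. For one node this is a theorem of Shimozono \cite{Shim}, which contains the formula of Lascoux and Sch\"utzenberger for Kostka-Foulkes polynomials \cite{LS:Foulkes}. For two nodes and rectangles of height one it is due to Liu and Shoji \cite{LiuShoji}. The only proof of the general case that we know is the original one. It expands a Morris-type recurrence as a signed sum over tuples of tableaux, embeds the LR multitableaux among these tuples, and cancels the other terms by an involution built from column insertion, rotation and dual crystal operators.

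Here we prove the full formula (Theorem~\ref{T:main}) by a short calculation in the plactic algebra. The generating function of LR multitableaux is the value of a linear functional on a product of Cauchy kernels, one for each node. A creation operator acts on this product by moving an auxiliary alphabet from one kernel to the next, and a single identity (Lemma~\ref{L:key}) evaluates the result. That identity involves neither the quiver nor the rectangles nor charge. It holds because the plactic complete symmetric functions commute. The signed set, the embedding and the involution are not needed, and the one-node theorem is obtained along with the rest.

Plactic Schur functions come from \cite{LS:plactic}, and the method of applying a functional to a noncommutative Cauchy kernel is that of Fomin and Greene \cite{FG}. The basic step in Lemma~\ref{L:key} is a noncommutative form of a familiar operation on flagged Jacobi-Trudi determinants \cite{Wachs}. Steps of this kind were used by Blasiak \cite[\S4]{Bl} and by Blasiak and Fomin \cite[\S9]{BF}; compare also the triangular Cauchy kernel of Lascoux \cite{La}. As in \cite{Shim} and \cite{OS:cyclic}, our induction removes one creation operator at a time.

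Section~\ref{S:statement} states the theorem and Section~\ref{S:proof} proves it. The definition of charge rests on two propositions which \cite{OS:cyclic} takes from \cite{Shim}. We prove them in Appendix~\ref{S:tableau}, so that only textbook facts about symmetric functions and tableaux are assumed.

\section{Statement of the Main Result}\label{S:statement}

\subsection{Cyclic quiver symmetric functions}
Fix $r\ge1$. The nodes of the cyclic quiver are $0,1,\dotsc,r-1$, read modulo $r$, and the arrow from $i$ to $i+1$ carries a variable $t_i=t_{i,i+1}$. Put
\begin{align*}
t=t_0t_1\dotsm t_{r-1},\qquad \tau_i=t_it_{i+1}\dotsm t_{r-2}\quad(0\le i\le r-1),
\end{align*}
so that $\tau_{r-1}=1$. Let $\La$ be the ring of symmetric functions, and let $\La^Q$ be its $r$-th tensor power with coefficients in $\Z[t_0^{\pm1},\dotsc,t_{r-1}^{\pm1}]$, written in alphabets $X^{(0)},\dotsc,X^{(r-1)}$. The products $s_\lad=\prod_j s_{\la^{(j)}}[X^{(j)}]$, indexed by $r$-tuples of partitions, form a basis of $\La^Q$. We use plethystic notation, with $\Omega=\sum_{d\ge0}h_d$.

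\subsection{HL functions and Kostka-Shoji polynomials}
For $a\ge1$ let
\begin{align*}
Z=z_1+\dotsb+z_a,\qquad Z^*=z_1^{-1}+\dotsb+z_a^{-1},\qquad R(Z)=\prod_{k<\ell}(1-z_\ell/z_k).
\end{align*}
The creation operators $H^{(i,a)}_\nu$ on $\La^Q$ \cite{OS:quiver} \cite{SZ} are given by
\begin{align}\label{E:H}
\sum_{\nu\in\Z^a}z^\nu H^{(i,a)}_\nu=R(Z)\,\Omega[ZX^{(i)}]\,\Omega[-Z^*(X^{(i)}-t_iX^{(i+1)})]^\perp.
\end{align}
The last factor is the substitution which subtracts $Z^*$ from $X^{(i)}$ and adds $t_iZ^*$ to $X^{(i+1)}$. For $r=1$ both changes affect the same alphabet. (The product in \cite[(1.2)]{OS:cyclic} is to be read in this normal order, with the skewing operators on the right, as in \cite{SZ}.)

Let $\mu=(\mu_1\ge\dotsb\ge\mu_s\ge0)$ be a partition, let $\eta\in\Z_{>0}^s$, and let $n=\eta_1+\dotsb+\eta_s$. When $s\ge1$ we always write
\begin{align*}
m=\mu_1,\qquad a=\eta_1,\qquad \hmu=(\mu_2,\dotsc,\mu_s),\qquad \heta=(\eta_2,\dotsc,\eta_s).
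\end{align*}
For a starting node $0\le i\le r-1$, called $i_1$ in \cite{OS:cyclic}, the HL function $\qH_{\mu,\eta,i}$ is defined by $\qH_{\vn,\vn,i}=1$ and
\begin{align}\label{E:HL}
\qH_{\mu,\eta,i}=
\begin{cases}
H^{(i,a)}_{(0^a)}\,\qH_{\mu,\eta,i+1}&\text{if $i<r-1$,}\\[3pt]
H^{(r-1,a)}_{(m^a)}\,\qH_{\hmu,\heta,0}&\text{if $i=r-1$.}
\end{cases}
\end{align}
Its coefficient at $s_\lad$ is the Kostka-Shoji polynomial $\qK^\lad_{\mu,\eta,i}$. The reduced Kostka-Shoji polynomial is defined by
\begin{align}\label{E:reduced}
\qK^\lad_{\mu,\eta,i}=\qKred^\lad_{\mu,\eta,i}(t)\prod_{j=0}^{r-1}\tau_j^{|\la^{(j)}|}.
\end{align}
That it depends only on $t$ is known, and will also follow from our proof.

\subsection{LR multitableaux}
Tableaux are semistandard and are identified with their row reading words, read from the bottom row up. Knuth equivalence is denoted by $\equiv$ and the length of a word $w$ by $|w|$. See Appendix~\ref{S:tableau} for the standard facts that we use.

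Cut $\{1,\dotsc,n\}$ into successive intervals $A_1,\dotsc,A_s$ of sizes $\eta_1,\dotsc,\eta_s$. Let $Y_k$ be the tableau whose $j$-th row consists of $\mu_k$ copies of the $j$-th letter of $A_k$. A word is \textit{$(\mu,\eta)$-LR} if its restriction to $A_k$ is Knuth equivalent to $Y_k$ for every $k$. The set $\LR_{\mu,\eta}$ of these words is a finite union of Knuth classes. Words in $\LR_{\hmu,\heta}$ will be written in the alphabet $\hA=\{a+1,\dotsc,n\}$.

Let $\LR^\lad_{\mu,\eta,i}$ be the set of tuples $\Td=(T^{(0)},\dotsc,T^{(r-1)})$ of tableaux, of shapes $\la^{(0)},\dotsc,\la^{(r-1)}$, such that $T^{(0)}\dotsm T^{(r-1)}\in\LR_{\mu,\eta}$ and no letter of $A_1$ occurs in $T^{(0)},\dotsc,T^{(i-1)}$.

\subsection{Rotation and charge}
The group $S_\eta=S_{\eta_1}\times\dotsb\times S_{\eta_s}$ acts on words by crystal reflections (\S\ref{SS:crystal}). Write $\ol{w}$ for the image of $w$ under its longest element. The involution $w\mapsto\ol{w}$ permutes the tableaux of each shape. On words in $\hA$ it agrees with the corresponding involution for $\heta$.

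\begin{prop}\label{P:rotation}
A word $uv$ lies in $\LR_{\mu,\eta}$ exactly when $\ol{v}\,\ol{u}$ does.
\end{prop}

\begin{prop}\label{P:charge}
Exactly one family of functions $\charge_{\mu,\eta}:\LR_{\mu,\eta}\to\Z_{\ge0}$ has the following properties.
\begin{enumerate}
\item $\charge_{\vn,\vn}(\vn)=0$.
\item Knuth equivalent words have the same charge.
\item If $U$ and $V$ are tableaux in $\hA$, $V$ has at most $a$ rows, and $UY_1V\in\LR_{\mu,\eta}$, then
\begin{align*}
\charge_{\mu,\eta}(UY_1V)=|V|+\charge_{\hmu,\heta}(\ol{V}\,\ol{U}).
\end{align*}
\end{enumerate}
\end{prop}

This is the statistic of \cite{Shim} (see Remark~\ref{R:same}); a dual version appears in \cite{SchWar}.

\begin{rem}
In \cite[Proposition 5]{OS:cyclic} rule (3) is printed for arbitrary words, with no bound on the number of rows. Some restriction is needed: for $\mu=(1,1)$ and $\eta=(1,2)$ the unrestricted rule gives the values $2$ and $1$ to the equivalent words $132$ and $312$. In \cite{OS:cyclic} the rule is applied only when the word following $Y_1$ is a product of $a$ weakly increasing words, and in that form it is equivalent to ours by (2).
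\end{rem}

\subsection{Tableau formula}

\begin{thm}[Orr and Shimozono]\label{T:main}
For all $r$, $\mu$, $\eta$, $i$ and $\lad$ as above,
\begin{align*}
\qKred^\lad_{\mu,\eta,i}(t)=\sum_{\Td\in\LR^\lad_{\mu,\eta,i}}t^{\charge_{\mu,\eta}(T^{(0)}\dotsm T^{(r-1)})}.
\end{align*}
\end{thm}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

\subsection{Creation operators}
For any integer vector $\gamma$ let $s_\gamma=\det(h_{\gamma_k-k+\ell})_{k,\ell}$. Equivalently, for $\gamma\in\Z^a$, $s_\gamma[X]$ is the coefficient of $z^\gamma$ in $R(Z)\Omega[ZX]$. If $g$ is a polynomial in $z_1,\dotsc,z_a$, whose coefficients may involve $X$, let $\langle g\rangle_X$ be the result of replacing each monomial $z^\alpha$ by $s_\alpha[X]$. For $\nu\in\Z_{\ge0}^a$, definition \eqref{E:H} then reads
\begin{align}\label{E:H bracket}
H^{(i,a)}_\nu f=\langle z^\nu\,\theta_i f\rangle_{X^{(i)}},
\end{align}
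where the substitution $\theta_i$ subtracts $Z$ from $X^{(i)}$ and adds $t_iZ$ to $X^{(i+1)}$.

We also have Bernstein's formula \cite[I.5, Ex.~29]{Mac}
\begin{align}\label{E:Bernstein}
\langle z^\alpha s_\beta[X-Z]\rangle_X=s_{(\alpha,\beta)}[X]\qquad(\alpha\in\Z_{\ge0}^a,\ \beta\in\Z_{\ge0}^{n-a}).
\end{align}
To check it, put $Z'=z_{a+1}+\dotsb+z_n$ and take the coefficient of $z^{(\alpha,\beta)}$ in
\begin{align*}
R(Z)\Omega[ZX]\cdot R(Z')\Omega[Z'(X-Z^*)]=R(Z+Z')\,\Omega[(Z+Z')X].
\end{align*}

\subsection{Plactic Cauchy kernels}
We compute with formal sums of Knuth classes of words in $\{1,\dotsc,n\}$, multiplied by concatenation. Coefficients commute with words. For $1\le b\le n+1$ let $\bs^b_\la$ be the sum of all tableaux of shape $\la$ in the letters $b,\dotsc,n$. Thus $\bh^b_d=\bs^b_{(d)}$ is the sum of the weakly increasing words of length $d$ in these letters; it is zero for $d<0$. The basic property of these sums is that, for fixed $b$, the linear map $s_\la\mapsto\bs^b_\la$ is a ring homomorphism on $\La$ \cite{LS:plactic} \cite[\S5.4]{LLT}. In particular the $\bh^b_d$ commute with each other, and the Jacobi-Trudi formula holds for $\bs^b_\la$.

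Define
\begin{align*}
C_b[X]=\sum_\la s_\la[X]\,\bs^b_\la,\qquad C=C_1,\qquad \hC=C_{a+1}.
\end{align*}
This is the image of the Cauchy kernel $\Omega[XY]$ under the above homomorphism in the alphabet $Y$. Hence
\begin{align}\label{E:mult}
C_b[X+X']=C_b[X]\,C_b[X'].
\end{align}
If $\ell=n-b+1$ is the number of available letters, then also
\begin{align}\label{E:expand}
C_b[X]=\sum_{\gamma\in\Z_{\ge0}^\ell}s_\gamma[X]\,\bh^b_{\gamma_\ell}\dotsm\bh^b_{\gamma_1}.
\end{align}
Indeed, let $\delta=(\ell-1,\dotsc,1,0)$. Then $s_\gamma=0$ unless $\gamma+\delta=\pi(\la+\delta)$ for some $\pi\in S_\ell$ and some partition $\la$ with at most $\ell$ parts, in which case $s_\gamma=\sgn(\pi)s_\la$. So the coefficient of $s_\la[X]$ on the right is the Jacobi-Trudi determinant for $\bs^b_\la$. If $\la$ has more than $\ell$ parts then $\bs^b_\la=0$.

\begin{lem}\label{L:key}
For any monomial $\tau$ in the arrow variables,
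\begin{align*}
\big\langle\,\hC[\tau X-\tau Z]\;C[\tau Z]\,\big\rangle_X=C[\tau X].
\end{align*}
\end{lem}
\begin{proof}
The power of $\tau$ only records the length of a word, so let $\tau=1$. For $b_1,\dotsc,b_n\in\{1,\dotsc,n\}$ put
\begin{align*}
S(b_1,\dotsc,b_n)=\sum_{\gamma\in\Z_{\ge0}^n}s_\gamma[X]\,\bh^{b_n}_{\gamma_n}\dotsm\bh^{b_1}_{\gamma_1}.
\end{align*}
We claim that, for two adjacent entries,
\begin{align}\label{E:flag}
S(\dotsc,b,b,\dotsc)=S(\dotsc,b,b+1,\dotsc).
\end{align}
A weakly increasing word in $b,\dotsc,n$ that contains the letter $b$ begins with it, so $\bh^b_{q+1}-\bh^{b+1}_{q+1}=b\cdot\bh^b_q$, where the factor $b$ is a one-letter word. The difference of the two sides of \eqref{E:flag} is therefore a sum of expressions
\begin{align*}
\sum_{p,q\ge0}s_{(\dotsc,p,q+1,\dotsc)}[X]\;(\dotsm b\cdot\bh^b_q\,\bh^b_p\dotsm).
\end{align*}
The determinant $s_{(\dotsc,p,q+1,\dotsc)}$ is alternating in $p$ and $q$, while $\bh^b_q\bh^b_p$ is symmetric. So each expression vanishes, proving \eqref{E:flag}.

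Applying \eqref{E:flag} from right to left turns a run $b,b,\dotsc,b$ into $b,b+1,\dotsc,b+1$, and repeating this turns it into $b,b+1,b+2,\dotsc$. Hence, with exponents denoting repetition,
\begin{align*}
S(1^a,(a+1)^{n-a})=S(1,2,\dotsc,n)=S(1^n).
\end{align*}
The right side is $C[X]$ by \eqref{E:expand}. For the left side, expand $\hC[X-Z]$ by \eqref{E:expand}, and note that $C[Z]=\sum_\alpha z^\alpha\,\bh^1_{\alpha_a}\dotsm\bh^1_{\alpha_1}$ by \eqref{E:mult}. Then \eqref{E:Bernstein} gives $\langle\hC[X-Z]\,C[Z]\rangle_X=S(1^a,(a+1)^{n-a})$.
\end{proof}

\begin{ex}
Let $n=2$ and $a=1$, and write words in bold. The part of $\hC[X-z]\,C[z]$ of length two is
\begin{align*}
h_2[X-z]\,\mathbf{22}+z\,h_1[X-z]\,(\mathbf{21}+\mathbf{22})+z^2(\mathbf{11}+\mathbf{12}+\mathbf{22}).
\end{align*}
The bracket sends the three coefficients to $s_{(0,2)}=-s_{(1,1)}$, $s_{(1,1)}$ and $s_{(2)}$. What remains is $s_{(1,1)}\mathbf{21}+s_{(2)}(\mathbf{11}+\mathbf{12}+\mathbf{22})$.
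\end{ex}

\subsection{The charge functional}
Let $\chi$ be the linear functional with $\chi(w)=t^{\charge_{\mu,\eta}(w)}$ for $w\in\LR_{\mu,\eta}$ and $\chi(w)=0$ for all other words. Let $\hchi$ be the same functional for $(\hmu,\heta)$. The next lemma is the defining rule for charge, summed over $U$ and $V$.

\begin{lem}\label{L:charge}
For any plethystic alphabet $E$,
\begin{align*}
\chi\big(\hC[E]\,C[Z]\big)=(z_1\dotsm z_a)^m\,\hchi\big(\hC[E+tZ]\big).
\end{align*}
\end{lem}
\begin{proof}
The left side is the sum of $s_{\shape(U)}[E]\,s_{\shape(T)}[Z]\,\chi(UT)$ over all tableaux $U$ in $\hA$ and all tableaux $T$. In a nonzero term, $T$ has at most $a$ rows and its restriction to $A_1$ is $Y_1$. The tableaux $T$ with these two properties are obtained by placing to the right of $Y_1$ an arbitrary tableau $V$ in $\hA$ with at most $a$ rows. Then $T\equiv Y_1V$, and
\begin{align*}
s_{\shape(T)}[Z]=(z_1\dotsm z_a)^m s_{\shape(V)}[Z],\qquad \chi(UT)=t^{|V|}\,\hchi(\ol{V}\,\ol{U}).
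\end{align*}
The second equation is Proposition~\ref{P:charge}(3) if $UV\in\LR_{\hmu,\heta}$; otherwise both sides vanish by Proposition~\ref{P:rotation}. We may now let $V$ range over all tableaux in $\hA$, because $s_{\shape(V)}[Z]=0$ if $V$ has more than $a$ rows. Since the bar permutes the tableaux of each shape, the sum is $(z_1\dotsm z_a)^m\hchi(\hC[tZ]\,\hC[E])$. Now apply \eqref{E:mult}.
\end{proof}

\subsection{Recurrence}
Put $W_j=\tau_jX^{(j)}$ and $W=W_0+\dotsb+W_{r-1}$. Write $W_{<i}$, $W_{\le i}$ and $W_{>i}$ for the evident partial sums. By \eqref{E:mult}, the generating function
\begin{align*}
F_{\mu,\eta,i}=\sum_\lad\ \sum_{\Td\in\LR^\lad_{\mu,\eta,i}}t^{\charge_{\mu,\eta}(T^{(0)}\dotsm T^{(r-1)})}\prod_{j=0}^{r-1}s_{\la^{(j)}}[W_j]
\end{align*}
is given for $s\ge1$ by
\begin{align}\label{E:F}
F_{\mu,\eta,i}=\chi\big(\hC[W_{<i}]\;C[W_i]\;C[W_{>i}]\big).
\end{align}
In view of \eqref{E:reduced}, Theorem~\ref{T:main} says that $\qH_{\mu,\eta,i}=F_{\mu,\eta,i}$. Both sides are $1$ when $s=0$, so it is enough to show that $F$ obeys \eqref{E:HL}.

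Apply Lemma~\ref{L:key} to the middle factor of \eqref{E:F}, and merge adjacent kernels by \eqref{E:mult}. The bracket acts only on coefficients and so commutes with $\chi$. We get
\begin{align}\label{E:G}
F_{\mu,\eta,i}=\langle G_i\rangle_{X^{(i)}},\qquad G_i=\chi\big(\hC[W_{\le i}-\tau_iZ]\;C[\tau_iZ+W_{>i}]\big).
\end{align}

Suppose $i<r-1$. The substitution $\theta_i$ subtracts $\tau_iZ$ from $W_i$ and adds $\tau_{i+1}t_iZ=\tau_iZ$ to $W_{i+1}$. Since $F_{\mu,\eta,i+1}=\chi(\hC[W_{\le i}]\,C[W_{>i}])$, we have
\begin{align*}
G_i=\theta_iF_{\mu,\eta,i+1}.
\end{align*}

Suppose $i=r-1$. Since $\tau_{r-1}=1$ and $\tau_0t_{r-1}=t$, the substitution $\theta_{r-1}$ sends $W$ to $W-Z+tZ$. Also $F_{\hmu,\heta,0}=\hchi(\hC[W])$. So Lemma~\ref{L:charge} with $E=W-Z$ gives
\begin{align*}
G_{r-1}=(z_1\dotsm z_a)^m\,\theta_{r-1}F_{\hmu,\heta,0}.
\end{align*}

By \eqref{E:H bracket} and \eqref{E:G}, these are the two cases of \eqref{E:HL}. This proves Theorem~\ref{T:main}.\qed

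\begin{rem}
For $i=0$ we have shown that $\qH_{\mu,\eta,0}=\chi(C[W])$. Comparison with the case $r=1$ shows that this is the one-node HL function with parameter $t$, evaluated at the alphabet $W$. This recovers \cite[Corollary 8]{OS:cyclic}.
\end{rem}

\appendix

\section{Tableau constructions}\label{S:tableau}

We list the standard facts used in this article, and then check that charge is well defined. Nothing here depends on Section~\ref{S:proof}.

\subsection{Knuth equivalence and row insertion}\label{SS:Knuth}
The following can be found in \cite[Chapters 1--3]{Fu}. Knuth equivalence is compatible with concatenation and with restriction to an interval of letters. Each word $w$ is equivalent to exactly one tableau $P(w)$. If a vertical cut divides a tableau $T$ into a left part $T'$ and a right part $T''$, then $T\equiv T'T''$. For a letter $x$, the tableau $P(wx)$ is obtained by row inserting $x$ into $P(w)$, and the bumping path moves weakly left as it descends. Inserting the letters of a weakly increasing word in turn creates cells in strictly increasing columns.

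\subsection{Crystal operators}\label{SS:crystal}
We use only those indices $j$ for which $j$ and $j+1$ lie in the same interval $A_k$. In a word, match the letters $j+1$ and $j$ as opening and closing brackets. The unmatched ones form a subword $j^p(j+1)^q$. The operator $e_j$ changes the first unmatched $j+1$ to $j$, the operator $f_j$ changes the last unmatched $j$ to $j+1$, and the reflection $\sigma_j$ replaces the subword by $j^q(j+1)^p$. A word is \textit{highest} if $q=0$ for every $j$, and \textit{lowest} if $p=0$ for every $j$. Clearly a suffix of a highest word is highest and a prefix of a lowest word is lowest. A \textit{component} is a class of words connected by the $e_j$ and $f_j$. We need the following facts \cite{LS:plactic} \cite[\S\S5.5--5.6]{LLT}.
\begin{enumerate}
\item[(a)] The $\sigma_j$ define an action of $S_\eta$ on words, lifting its action on contents. Each component has one highest and one lowest word, and the bar exchanges them.
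\item[(b)] When one of these operators is applied to a word, each factor (consecutive subword) stays in its component, and the positions of descents are unchanged. Tableaux go to tableaux of the same shape. If two words differ by an elementary Knuth relation, then so do their images, in the same three positions.
\end{enumerate}

\subsection{Rotation}

\begin{proof}[Proof of Proposition~\ref{P:rotation}]
LR words have the $S_\eta$-invariant content $(\mu_1^{\eta_1},\dotsc,\mu_s^{\eta_s})$. A word with this content is LR exactly when it is highest, that is, when all brackets are matched for every $j$. So a word $uv$ with this content is LR exactly when $u$ is lowest and $v$ is highest. By (a), this holds exactly when $\ol{v}$ is lowest and $\ol{u}$ is highest.
\end{proof}

For a word $u$ and a letter $x$ put $\rho(ux)=\ol{x}\,\ol{u}$. The next statement is part of \cite[Proposition 15]{Shim}.

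\begin{lem}\label{L:rho}
If $uv\in\LR_{\mu,\eta}$ then $\rho^{|v|}(uv)=\ol{v}\,\ol{u}$.
\end{lem}
\begin{proof}
Let $w=uv$. For $0\le k\le|w|$ write $w=u_kv_k$ and $\rho^k(w)=v_k'u_k'$ with $|v_k|=|v_k'|=k$. Both words are LR, so $u_k$ and $v_k'$ are lowest and $u_k'$ is highest. By (b), $\rho$ shifts any factor that avoids the last letter one step to the right and keeps it in its component. Hence $u_k'$ lies in the component of $u_k$, so $u_k'=\ol{u_k}$. It follows that $\ol{v_k'}$ has the same content as $v_k$.

Let $\ell\le k$. For the same reason, the suffix of length $\ell$ of $v_k'$ lies in the component of $v_\ell'$. So does the suffix of length $\ell$ of $\ol{v_k'}$. The latter suffix is highest, so it equals $\ol{v_\ell'}$ and has the content of $v_\ell$. A word is determined by the contents of its suffixes, so $\ol{v_k'}=v_k$.
\end{proof}

\subsection{Charge}

\begin{proof}[Proof of Proposition~\ref{P:charge}]
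An LR tableau is equivalent to $UY_1V$, where $U$ consists of its rows below the $a$-th and $V$ is the part of its first $a$ rows to the right of $Y_1$. This gives uniqueness.

Call a word \textit{long} if it ends in a weakly increasing word of length $m+1$. We construct $\charge_{\mu,\eta}$ by induction on $s$, with the additional property
\begin{align}\label{E:cyclage}
\charge_{\mu,\eta}(w)=\charge_{\mu,\eta}(\rho(w))+1\qquad\text{for long $w\in\LR_{\mu,\eta}$.}
\end{align}
For $s=0$ there is nothing to prove, so let $s\ge1$.

For any word $w$ let $w^-$ be the tableau formed by the first $m$ columns of $P(w)$, and let $w^+$ be formed by the other columns. Suppose $ux$ is long, with $x$ a letter. By \S\ref{SS:Knuth}, the insertion of $x$ into $P(u)$ ends to the right of column $m$ and never meets the first $m$ columns. Thus
\begin{align}\label{E:split}
(ux)^-=u^-,\qquad (ux)^+\equiv u^+x.
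\end{align}
Let $\sim$ be the equivalence relation on pairs of words generated by Knuth relations in either entry and by the moves $(ux,v)\sim(u,xv)$ with $ux$ long. It is preserved when a fixed word is prefixed to the first entry. By \eqref{E:split}, the tableau $u^-$ and the Knuth class of $u^+v$ depend only on the class of $(u,v)$. Moreover
\begin{align}\label{E:normal}
(u,v)\sim(u^-,u^+v).
\end{align}
To see this, replace $u$ by $P(u)$. If this tableau has more than $m$ columns then it is long, so we may move its last letter and use induction on $|u|$.

For $uv\in\LR_{\hmu,\heta}$ put
\begin{align*}
c(u,v)=|v|+\charge_{\hmu,\heta}(\ol{v}\,\ol{u})=|v|+\charge_{\hmu,\heta}(\rho^{|v|}(uv)),
\end{align*}
using Lemma~\ref{L:rho}. Then $c$ is constant on $\sim$-classes. For Knuth relations this follows from (b). If $ux$ is long then so is $\ol{v}\,\ol{ux}$; since $m\ge\mu_2$, property \eqref{E:cyclage} for $(\hmu,\heta)$ applies to this word and gives $c(ux,v)=c(u,xv)$.

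If $w\in\LR_{\mu,\eta}$ then $w^-=LY_1$, where $L$ and $w^+$ are tableaux in $\hA$. Define
\begin{align*}
\charge_{\mu,\eta}(w)=c(L,w^+).
\end{align*}
Property (2) is clear. For words $u$ and $v$ in $\hA$ we claim that
\begin{align}\label{E:compute}
(w,\vn)\sim(uY_1,v)\quad\Longrightarrow\quad\charge_{\mu,\eta}(w)=c(u,v).
\end{align}
Inserting $m$ copies of a letter into a tableau with larger entries pushes each of the first $m$ columns down one step. Hence $(uY_1)^-=u^-Y_1$ and $(uY_1)^+=u^+$. The hypothesis of \eqref{E:compute} therefore gives $L=u^-$ and $w^+\equiv u^+v$, and the claim follows from \eqref{E:normal}.

In the situation of (3), $P(Y_1V)$ is $Y_1$ with $V$ placed on its right. So $(Y_1V,\vn)\sim(Y_1,V)$ by \eqref{E:normal}. Prefixing $U$ and applying \eqref{E:compute} proves (3).

It remains to prove \eqref{E:cyclage}. Let $w=ux\in\LR_{\mu,\eta}$ be long, with $w^-=LY_1$, and put $M=u^+$. By \eqref{E:split} and \eqref{E:normal}, $Mx$ is a word in $\hA$ and
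\begin{align*}
\charge_{\mu,\eta}(w)=c(L,Mx),\qquad (u,\vn)\sim(LY_1,M).
\end{align*}
Write $\ol{LM}=L'M'$ with $|M'|=|M|$. Then $\ol{LY_1M}=L'Y_1M'$, since the letters of $A_1$ occur equally often in $LY_1M$. By (b), the relation $\sim$ is preserved if we bar the concatenation of a pair and cut the result at the same place. So $(\ol{u},\vn)\sim(L'Y_1,M')$. Prefix $\ol{x}$ and apply \eqref{E:compute}. Since $\ol{x}L'M'=\rho(LMx)$, we obtain
\begin{align*}
\charge_{\mu,\eta}(\rho(w))&=c(\ol{x}L',M')\\
&=|M|+\charge_{\hmu,\heta}(\rho^{|M|+1}(LMx))=c(L,Mx)-1.\qedhere
\end{align*}
\end{proof}

\begin{rem}\label{R:same}
The statistic of \cite[Theorem 21]{Shim} satisfies (1) and (2). It satisfies \eqref{E:cyclage} by condition (C2) there, and condition (C3) there is the case of (3) in which $V=\vn$ and $U$ has at most $m$ columns. These properties determine a function with values in $\Z_{\ge0}$, because a tableau with more than $m$ columns is a long word, whose rotation has smaller charge. So that statistic is the one constructed here.
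\end{rem}

\end{document}
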